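\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A holographic superconductor whose ground state is a limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the zero temperature Abelian Higgs model in $AdS_4$, with full backreaction, for symmetry-breaking potentials convex in $|\psi|^2$. We prove that a nodeless solution exists, that it uniquely minimizes the free energy among plane-symmetric states, and that its infrared behavior is governed by a flow in a plane. Conformal symmetry emerges whenever $q^2\psi_{\rm IR}^2L_{\rm IR}^2>6/5$. For an explicit polynomial potential, and an open set of couplings near it, the infrared geometry is neither anti-de Sitter nor Lifshitz. It is a limit cycle, with only a discrete scaling symmetry. At low frequency, the real part of the conductivity is then $\omega^2$ times a non-constant periodic function of $\log\omega$.
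\end{abstract}

\maketitle

In \cite{GR}, Gubser and Rocha proposed that the ground state of a holographic superconductor \cite{Gubser,HHH} with a symmetry-breaking potential is a domain wall between two copies of $AdS_4$. They found one such wall numerically and derived a power law for its conductivity. Gubser and Nellore \cite{GN} argued that these walls require the current to be irrelevant in the infrared, and that Lifshitz scaling takes over at smaller charge. Horowitz and Roberts \cite{HR} treated quadratic potentials. Similar walls exist in string theory and M-theory \cite{GPR,GSW}, and the possible scaling geometries were catalogued in \cite{GK}. In this line of work one posits an infrared geometry and then tries to connect it to the boundary numerically. Here we start from the boundary and deduce what the infrared must be. This gives a proof that the wall of \cite{GR} is the plane-symmetric ground state over an explicit range of couplings. It also shows that the list of infrared geometries is incomplete, because the ground state can be a limit cycle.

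Cyclic flows have been hard to obtain from gravity. The construction of \cite{Nakayama} violates the null energy condition, the toy model of \cite{Bala} turned out to have a hidden continuous symmetry \cite{Flory}, and Lorentz-invariant flows of a single scalar cannot cycle \cite{KNS}. Log-periodic behavior is known in correlators on scale-invariant backgrounds \cite{FLMV}, in families of flows that pass near a Lifshitz point \cite{Weyl}, and numerically in the presence of disorder \cite{HRS}. The cycle found below is the infrared geometry of a homogeneous state in a two-derivative theory that obeys the null energy condition.

The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[R-\tfrac14F_{\mu\nu}^2-|D\psi|^2-V(s)\Big],
\end{equation}
where $D=\partial-iqA$, $q>0$, and $s=|\psi|^2$. We set the ultraviolet radius to one, so that $V(0)=-6$, and write $V'=dV/ds$ and $m^2=V'(0)$. We assume throughout that $V$ is real-analytic and convex in $s$, that $V'(s_{\rm IR})=0<V''(s_{\rm IR})$ for some $s_{\rm IR}=\psi_{\rm IR}^2>0$, that $V'(s_{\max})>2q^2$ for some $s_{\max}$, and that
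\begin{equation}
-\tfrac94<m^2<0,\qquad m^2-2q^2<-\tfrac32. \label{BF}
\end{equation}
The last inequality is the usual condition for the throat of the extremal Reissner-Nordstr\"om brane to be unstable \cite{HHH,HR}. Every quartic potential of \cite{GR} obeying (\ref{BF}) is included. Let $\Delta\in(\frac32,3)$ solve $\Delta(\Delta-3)=m^2$, and define
\begin{equation}
L_{\rm IR}^2=-6/V(s_{\rm IR}),\qquad \nu=q^2\psi_{\rm IR}^2L_{\rm IR}^2 .
\end{equation}
The infrared current is irrelevant when $\nu>1$ \cite{GN}.

Take $\psi$ real, $A_\mu dx^\mu=\Phi\,dt$, and
\begin{equation}
ds^2=-N^2dt^2+d\rho^2+e^{2A}(dx^2+dy^2),
\end{equation}
with all functions depending on $\rho$. With a dot for $d/d\rho$, put
\begin{equation}
H=\dot A,\quad K=\frac{\dot N}{N},\quad w=\frac{\Phi}{N},\quad
E=\frac{\dot\Phi}{N},\quad \gamma=\frac{\dot\psi}{\psi},
\end{equation}
and $\Theta=K+2H$. One Einstein equation says that $Ne^{2A}[2(K-H)-wE]$ is constant. This constant is proportional to temperature times entropy density \cite{GN}, and we set it to zero. Then $K=H+wE/2$, and the other field equations are
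\begin{align}
\dot w&=E-Kw, \label{weq}\\
\dot E&=-2HE+2q^2sw, \label{Eeq}\\
\ddot\psi&=-\Theta\dot\psi+(V'-q^2w^2)\psi, \label{psieq}\\
\dot H&=\tfrac12\big(HwE-\dot\psi^2-q^2w^2s\big), \label{Heq}
\end{align}
together with a constraint that they preserve,
\begin{equation}
6H^2+2HwE+\tfrac12E^2+V=\dot\psi^2+q^2w^2s. \label{con}
\end{equation}
We will often use $\tau=-\rho$, which increases toward the infrared, and write (\ref{psieq}) as
\begin{equation}
\frac{ds}{d\tau}=-2\gamma s,\quad
\frac{d\gamma}{d\tau}=\gamma^2+\Theta\gamma-V'+q^2w^2. \label{gam}
\end{equation}
This form also makes sense at $s=0$, where it describes a linearized scalar.

By a {\it condensed solution} we mean a solution for all real $\rho$ such that $H,E,\psi>0$, $0<w<\sqrt2$, $\psi$ is bounded, and
\begin{equation}
(H,E,w,s,\gamma)\to(1,0,0,0,-\Delta)\quad\hbox{as }\rho\to+\infty. \label{UV}
\end{equation}
The condition on $\gamma$ says that the scalar has no source. The bound $w<\sqrt2$ is automatic if $\Phi\to0$ in the infrared, as is required in \cite{GR}, because $2N^2-\Phi^2$ has derivative $4HN^2>0$. We normalize $t$ so that the signal speed $Ne^{-A}$ tends to one at the boundary. The chemical potential is then $\mu=\Phi(+\infty)$. Let $\Omega$ be the set of limit points of $(H,E,w,s,\gamma)$ as $\rho\to-\infty$, and let $P=(1/L_{\rm IR},0,0,s_{\rm IR},0)$ be the symmetry-breaking $AdS_4$ vacuum. We will prove the following.

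(i) {\it For each $\mu>0$ there is exactly one condensed solution. It has the lowest free energy of all plane-symmetric states, in the sense of (\ref{energy}) below.}

(ii) {\it The set $\Omega$ is $P$, or a Lifshitz fixed point, or a periodic orbit, or a finite set of these fixed points with orbits joining them. If $\nu>6/5$ then $\Omega=\{P\}$. If $\nu<1$ then $P\notin\Omega$.}

(iii) {\it The set $\Omega$ is a non-constant periodic orbit for}
\begin{equation}
V=-\frac{35}{4}+\frac{|\psi|^2}{5}+\frac{11}{4}\Big(1-\frac{|\psi|^2}{5}\Big)^4,\quad q^2=\frac{3}{10}, \label{example}
\end{equation}
{\it and for an open set of nearby couplings.}

(iv) {\it Whenever $\Omega$ is a non-constant periodic orbit, the conductivity obeys}
\begin{equation}
{\rm Re}\,\tilde\sigma=\frac{\omega^2}{\mu^2}\big[F(\log\omega+\theta)+o(1)\big]\quad\hbox{as }\omega\to0. \label{logper}
\end{equation}
{\it Here $F$ is positive, periodic and not constant, and the drift of the phase $\theta(\omega)$ over one period tends to zero.}

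Below, $c$ denotes a positive constant that may change from line to line, and $f\asymp g$ means that $f/g$ lies between two such constants.

We begin with two observations. First, a solution cannot diverge toward the infrared while $E\ge0$, $0\le w\le\sqrt2$, and $\psi$ stays bounded. Indeed, (\ref{Heq}) gives $dH/d\tau\ge-HwE/2$, so $H$ stays positive. The constraint then bounds $H$, $E$ and $\Theta$ by $c(1+|\dot\psi|)$. On any interval where $|\dot\psi|\ge1$, the scalar is monotonic, and (\ref{psieq}) gives $|d\log|\dot\psi|/d\psi|\le c$. Hence $\dot\psi$, $H$ and $E$ are bounded uniformly in $\tau\ge0$.

Second, no solution with $s=0$ can have $H\ge0$, $E>0$, $0\le w\le\sqrt2$, and $\gamma$ finite for all $\tau\ge0$. On such a solution $dE/d\tau=2HE$ and $E^2\le12$, so $H$ is integrable. Since $\dot H$ is bounded, $H\to0$, and then $E^2\to12$. We also have $dw/d\tau=Hw-E(1-w^2/2)$, so $w$ would become negative unless $w\to\sqrt2$. Thus $\Theta\to\sqrt6$. By (\ref{BF}) and (\ref{gam}), $d\gamma/d\tau\ge c(1+\gamma^2)$ at large $\tau$, and $\gamma$ blows up.

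To construct a condensed solution we shoot inward from the boundary, in the spirit of Wa\.zewski's method \cite{Hartman}. Near the fixed point (\ref{UV}), use (\ref{con}) to eliminate $H$. The linearized flow of $(w,E,s,\gamma)$ has eigenvalues $-1$, $-2$, $-2\Delta$ and $2\Delta-3>0$, and the unstable direction is the $\gamma$ axis. The stable manifold is therefore a graph $\gamma=\Gamma(w,E,s)$. Fix a small $\eta>0$. For $(\alpha,\beta)\in[0,1]^2$ write
\begin{equation}
(w,E)=\eta(1-\beta)(\hat w,\hat E),\qquad \psi=\sqrt{\eta\beta}\,\hat\psi,
\end{equation}
and start at $\tau=0$ with $\hat w=\alpha$, $\hat E=1-\alpha$, $\hat\psi=1$ and $\gamma=\Gamma$. The hatted fields obey (\ref{weq})--(\ref{psieq}), regarded as linear equations with coefficients $H$, $K$, $s$ and $w^2$. They depend continuously on $(\alpha,\beta)$, even at $\beta=0$ and $\beta=1$. Stop the solution at the first $\tau\ge0$ at which one of these events occurs:
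\begin{center}
(1) $\hat w=0$;\qquad (2) $\hat E=0$ or $w=\sqrt2$;\\
(3) $\hat\psi=0$;\qquad (4) $s=s_{\max}$.
\end{center}
By the first observation, the solution exists until it is stopped. Suppose that every solution is stopped, and let $S_j$ be the set of parameters for which event $(j)$ occurs at the stopping time.

We claim that each $S_j$ is closed. Events (1) and (3) are transverse crossings, because a nonzero solution of a linear system has no double zero. At $w=\sqrt2$ we have $\dot w=-Hw\ne0$. At event (4), $\dot\psi=0$ would give $\ddot\psi>0$, which is impossible when $s_{\max}$ is reached from below. At $\hat E=0$ the derivative of $\hat E$ is $2q^2s\hat w$. It vanishes only if event (3) also occurs, or if $(\alpha,\beta)=(1,0)$. So the stopping time is continuous away from this corner. At the corner, $s=E=0$, and $w=\eta e^{\tau}$ crosses $\sqrt2$ transversely. Nearby solutions therefore stop before (1) or (4) can occur. The corner belongs to $S_2$, so the claim holds once we enlarge $S_3$ by the side $\beta=0$. We also enlarge $S_4$ by the side $\beta=1$.

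The sets $S_1$ and $S_2$ are disjoint and contain the sides $\alpha=0$ and $\alpha=1$ respectively. The sets $S_3$ and $S_4$ are disjoint too. On $\beta=0$, event (4) cannot occur because $s=0$. On $\beta=1$ the background is neutral, so $\dot H\le0$ and $H\ge1$. At $\gamma=-3/2$ we would then have $d\gamma/d\tau\le-9/4-m^2<0$. Hence $\gamma<-3/2$ throughout, and (3) cannot occur.

Let $d_j$ be the distance to $S_j$. The Poincar\'e-Miranda theorem says that two continuous functions on a square have a common zero if the first takes opposite signs on one pair of opposite sides and the second does so on the other pair. Apply it to $d_1-d_2$ and $d_3-d_4$. By disjointness, the common zero lies in none of the $S_j$, which is a contradiction.

So some solution is never stopped. It has $\beta\ne0$ by the second observation. It has $\beta\ne1$ because $\gamma<-3/2$ would drive $s$ to $s_{\max}$. For $\rho>0$ it stays near (\ref{UV}) and converges to it, and (\ref{weq}) and (\ref{Eeq}) keep $w$ and $E$ positive. It is therefore a condensed solution. Rescaling $(t,x,y)$ gives $\mu$ any positive value.

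Next we show that every condensed solution stays away from degenerate configurations in the infrared. By the first observation, $H$ and $E$ are bounded. Both $\gamma$ and $E/w$ obey equations of the form $dY/d\tau=Y^2+O(1+|Y|)$, and both exist for all $\tau$, so they are bounded as well. Thus $\Omega$ is compact and invariant, and the defining inequalities of a condensed solution hold on it in their weak form.

Consider an orbit in $\Omega$ with $s=0$. The second observation forces $E=0$. Then $H=1$, and $w=0$ because $w$ is bounded. The equation $\dot\gamma=-(\gamma+\Delta)(\gamma+3-\Delta)$ has bounded complete solutions only in $[-\Delta,\Delta-3]$, where $\gamma<0$. By compactness, at large $\tau$ the condensed solution has $ds/d\tau>0$ whenever $s$ is small enough. So $s$ is bounded away from zero as $\tau\to\infty$.

Now suppose that $H=0$ at a point of $\Omega$. This is a minimum of $H$, so (\ref{Heq}) gives $\gamma=w=0$. It is then a minimum of $w$, so $E=0$, and the orbit is neutral. The constraint gives $V=0$, and hence $V'\neq0$. Then $\dot\psi$ immediately becomes nonzero and $H$ becomes negative, which is impossible. We conclude that $H$, $K$ and $\Theta$ lie between positive constants along the whole solution.

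Our main tool compares a solution with any other plane-symmetric state. Let the second state be given by initial data on a maximal slice, with metric $d\rho^2+e^{2A_1}(dx^2+dy^2)$, radial electric field $E_1$, and scalar modulus $\psi_1=\sqrt{s_1}$. Put $H_1=\dot A_1$, and let $\Pi$ be the component of the scalar momentum that carries charge. The slice has scalar curvature $-4\dot H_1-6H_1^2$, so the Hamiltonian and Gauss constraints imply
\begin{equation}
\begin{split}
4\dot H_1&\le-6H_1^2-\tfrac12E_1^2-V(s_1)-\dot\psi_1^2-\Pi^2,\\
\dot E_1&=-2H_1E_1+2q\psi_1\Pi .
\end{split}\label{data}
\end{equation}
The terms dropped from the first line are squares, such as that of the extrinsic curvature. Solutions of (\ref{weq})--(\ref{con}) saturate (\ref{data}), with $\Pi=qw\psi$. Write $\delta H=H_1-H$, and so on, for differences at equal $\rho$, and define
\begin{equation}
C=4\,\delta H+w\,\delta E+\gamma\,\delta s .
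\end{equation}
Differentiate $C$, using (\ref{data}) for both states and (\ref{weq}) and (\ref{gam}) for the coefficients. The terms linear in $\delta H$ have coefficient $-12H-2wE=-4\Theta$. Those linear in $\delta E$ have coefficient $-E-2Hw+\dot w=-\Theta w$. Apart from $-\Theta\gamma\,\delta s$, the rest combine into the expression $-D$ in
\begin{equation}
\dot C+\Theta C\le-D, \label{key}
\end{equation}
where
\begin{equation}
\begin{split}
D={}&6\,\delta H^2+2w\,\delta H\,\delta E+\tfrac12\delta E^2\\
&+V(s_1)-V(s)-V'(s)\,\delta s\\
&+(\dot\psi_1-\gamma\psi_1)^2+(\Pi-qw\psi_1)^2 .
\end{split}\label{D}
\end{equation}
Equality holds in (\ref{key}) when (\ref{data}) is saturated. The first line of (\ref{D}) is positive definite because $w^2\le2<3$, and the second is non-negative by convexity. So $D\ge0$. The scalar part of this calculation is Picone's classical identity. An energy identity for nodeless condensates in the probe limit was obtained by Yu \cite{Yu}. The first line of (\ref{D}) is what controls the backreaction.

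To prove (i), suppose that the second state has no scalar source, meaning $e^{3A_1}s_1\to0$, and that it has finite energy and charge densities
\begin{equation}
\epsilon_1=\lim 4e^{3A_1}(1-H_1),\qquad n_1=\lim e^{2A_1}E_1
\end{equation}
at the boundary. A condensed solution has these properties: $n$ exists by (\ref{Eeq}), and $\epsilon=2\mu n/3$ by (\ref{con}). We allow the slice to extend to $\rho=-\infty$ with $H_1$, $E_1$ and $s_1$ bounded. We also allow it to end on a horizon, where $H_1=0$ and $\dot H_1\ge0$. These cases include Reissner-Nordstr\"om branes, hairy black branes, and walls with nodes. At a horizon, (\ref{data}) gives $V(s_1)+E_1^2/2\le0$. We can therefore continue the data to $\rho=-\infty$ with $H_1=\Pi=0$ and constant $E_1$ and $s_1$, and (\ref{data}) remains true.

Shift $\rho$ in the second state so that $A_1-A\to0$ at the boundary. By (\ref{key}), $Ne^{2A}C$ is non-increasing. It tends to zero as $\rho\to-\infty$, and to $\epsilon-\epsilon_1+\mu(n_1-n)$ as $\rho\to+\infty$. Hence
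\begin{equation}
\epsilon_1-\mu n_1\ge\epsilon-\mu n. \label{energy}
\end{equation}
Equality requires that (\ref{data}) be saturated and that $D=0$. Then $\delta H=\delta E=0$ and $\Pi=qw\psi_1$, and Gauss's law gives $\delta s=0$. For two condensed solutions with the same $\mu$, (\ref{energy}) holds in both directions, so they coincide. This proves (i). From now on we call the condensed solution the ground state.

The same identity reduces the four-dimensional flow to a planar one. Let $X$ be the union of $\Omega$ and the half-orbit $\rho\le0$ of the ground state. It is compact, and $s$ and $\Theta$ are positive on it. Take two points of $X$, place both at $\rho=0$, and follow their orbits toward the infrared. Then (\ref{key}) is an equality, and
\begin{equation}
-C(0)=\int_{-\infty}^0 d\rho\;D(\rho)\,\exp\Big(-\int_\rho^0\Theta\Big).
\end{equation}
Here $D\ge c|\delta Y|^2$, where $Y=(H,E,w,\gamma)$. Add the same formula with the two orbits exchanged. The terms $4\,\delta H$ cancel, leaving
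\begin{equation}
(\delta w\,\delta E+\delta\gamma\,\delta s)\big|_{\rho=0}\ge c\int_{-1}^0d\rho\,|\delta Y|^2 . \label{mono}
\end{equation}
If $|\delta s|\le|\delta Y|$ at $\rho=0$, Gronwall's inequality gives $|\delta Y(\rho)|\ge|\delta Y(0)|/2$ on an interval of fixed length. The right side of (\ref{mono}) is then at least $c|\delta Y(0)|^2$, and so
\begin{equation}
|\delta Y|\le c\,(|\delta E|+|\delta s|). \label{Lip}
\end{equation}
If $|\delta s|>|\delta Y|$, (\ref{Lip}) is trivial. Thus $H$, $w$ and $\gamma$ are Lipschitz functions of $(E,s)$ on $X$. So is the vector field $(\dot E,\dot s)$, and it extends to a Lipschitz vector field on the whole plane.

The Poincar\'e-Bendixson theorem now applies \cite{Hartman}; this way of using it in higher dimensions goes back to Smith \cite{Smith}. The theorem concerns the limit set of a bounded planar half-orbit, assumed to contain finitely many fixed points. It says that this set is a fixed point, or a periodic orbit, or a union of fixed points and orbits joining them.

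The fixed points with $s,H>0$ are $P$ and the Lifshitz solutions of \cite{GN}. Setting $K=zH$ in (\ref{weq})--(\ref{con}), the latter have $z>1$, $E=zHw$, and
\begin{equation}
\begin{split}
w^2&=2(z-1)/z,\qquad q^2s=zH^2,\\
V'&=q^2w^2,\qquad -V=q^2s\,(z+1+4/z).
\end{split}\label{Lif}
\end{equation}
The first and third relations make $z$ an analytic function of $s$ wherever $V'<2q^2$. The last relation is then an analytic equation for $s\ge s_{\rm IR}$, and it fails as $V'\to2q^2$. So it has finitely many roots. This proves the first sentence of (ii).

Two more facts about $\Omega$ will give the criteria in (ii). At a minimum of $s$ over $\Omega$, (\ref{psieq}) gives $V'\ge0$, so $s\ge s_{\rm IR}$ on $\Omega$. Also, if either $w$ or $E$ vanishes at a point of $\Omega$, it is at a minimum there, and then both vanish along the orbit. These neutral points form a compact invariant set. At a maximum of $s$ over this set, $V'\le0$. So the only possible neutral point of $\Omega$ is $P$.

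Suppose that $\Omega\ne\{P\}$, and consider the maximum of $w$ over $\Omega$. There $w>0$ and $\dot w=0$. With $z=K/H$, this gives $E=zHw$ and $w^2=2(z-1)/z$. Equation (\ref{Heq}) can be written $\dot H=-w\dot E/4-\dot\psi^2/2$. Differentiating (\ref{weq}), we find
\begin{equation}
\frac{\ddot w}{w}=\frac{z+1}{z}\,(q^2s-zH^2)+\tfrac12\dot\psi^2 .
\end{equation}
The constraint reads $(z+1)(z+2)H^2=\dot\psi^2+q^2w^2s-V$. Eliminating $H$ gives
\begin{equation}
(z+2)\frac{\ddot w}{w}=V+q^2s\Big(z+1+\frac4z\Big)+\frac z2\dot\psi^2 .
\end{equation}
The left side is non-positive. The right side is at least $V(s_{\rm IR})+5q^2s_{\rm IR}$, which is positive when $\nu>6/5$. So $\Omega=\{P\}$ when $\nu>6/5$.

At $P$, the exponents of $(w,E)$ are $(\Delta_\Phi-2)/L_{\rm IR}$ and $-(\Delta_\Phi+1)/L_{\rm IR}$, where $\Delta_\Phi$ is the larger root of $\Delta_\Phi(\Delta_\Phi-1)=2\nu$. The scalar exponents solve $\lambda(\lambda+3/L_{\rm IR})=2s_{\rm IR}V''(s_{\rm IR})$. For $\nu>1$ all four are real and nonzero, so the approach to $P$ is exponential. Then $K-H$ is integrable, and the signal speed tends to a constant in $(0,1)$. The ground state is exactly a wall of the type proposed in \cite{GR}. The example of that paper has $\nu=12/5$ and is covered.

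If $\nu<1$, choose $b$ with $2\nu/L_{\rm IR}<b<2/L_{\rm IR}$. Near $P$,
\begin{equation}
\frac{d}{d\tau}(E+bw)=(2H-b)E+(bK-2q^2s)w>0 .
\end{equation}
At large $\tau$, $E+bw$ can be small only near $P$. It is therefore bounded away from zero, and $P\notin\Omega$. This makes the obstruction found in \cite{GN} rigorous and completes the proof of (ii).

We can now treat the example (\ref{example}). The potential is convex in $s$, with $V(0)=-6$ and $m^2=-2$, and it meets all our assumptions. As a function of $\psi$ it has the same W shape as the quartic of \cite{GR}. Put $\zeta=1-s/5$ and $k=11\zeta^3$, so that $V'=(1-k)/5$. The minimum is at $k=1$, where $\zeta>2/5$ and hence $s_{\rm IR}<3$. Since $L_{\rm IR}<1$, we get $\nu<9/10$. So $P\notin\Omega$.

A Lifshitz point must have $-2<k<1$ and $z=3/(2+k)$. Subtracting $31q^2s/6$ from both sides of the last relation in (\ref{Lif}) turns it into
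\begin{equation}
\zeta\Big[35-k-11\zeta^2(1-\zeta)\frac{7+8k}{2+k}\Big]=0 .
\end{equation}
The bracket is positive if $k\le-7/8$. Otherwise $|\zeta|<1/2$, and the last term in the bracket is smaller than $\frac{33}{8}\cdot5<34$ in size, so the bracket is again positive. The only root is the simple root $\zeta=0$. It has $s=5$, $z=3/2$, $H=1$ and $V''=0$.

To linearize about this point, let $a$, $e$ and $p$ be the fractional changes in $w$, $E$ and $\psi$. The constraint gives $\delta H=-e/4$, and (\ref{weq})--(\ref{psieq}) become
\begin{equation}
\begin{split}
\dot a&=\tfrac54e-2a,\qquad \dot e=-\tfrac32e+2a+4p,\\
\ddot p&=-\tfrac72\dot p-\tfrac25a .
\end{split}
\end{equation}
For modes $e^{\lambda\rho}$, the combination $\Lambda=\lambda(\lambda+\frac72)$ obeys $\Lambda^2+\frac12\Lambda+2=0$. That is,
\begin{equation}
4\lambda^4+28\lambda^3+51\lambda^2+7\lambda+8=0 .
\end{equation}
The coefficients are positive, and
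\begin{equation}
28\cdot51\cdot7=9996>6468=4\cdot7^2+28^2\cdot8 .
\end{equation}
By the Routh-Hurwitz criterion, all four roots have negative real part. Complex exponents at Lifshitz points were noticed in \cite{GN,HR}. What matters here is that no perturbation at all decays toward the infrared. Any solution that came close to this point would converge to it as $\rho\to+\infty$, in conflict with (\ref{UV}).

So $\Omega$ contains no fixed point, and by (ii) it is a periodic orbit. The strict inequalities we used, and the uniqueness of the simple root, survive small changes in $q$ and in the coefficients of $s,\ldots,s^4$. After a small increase in the coefficient of $s^2$, convexity does too. This proves (iii).

The cycle is itself an exact solution of the field equations. Put $\ell=\oint H\,d\rho$ and $T=\oint K\,d\rho>\ell$. Advancing $\rho$ by one period is a symmetry if it is accompanied by
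\begin{equation}
t\to e^{-T}t,\qquad (x,y)\to e^{-\ell}(x,y).
\end{equation}
This is a discrete Lifshitz scaling with exponent $T/\ell>1$. It is not part of a hidden continuous isometry. Indeed, two eigenvalues of the Einstein tensor add up to $G^t_t+G^\rho_\rho=-V-E^2/2$. By (\ref{Lip}), the cycle projects to a simple closed curve in the half-plane $E>0$. Such a curve cannot lie in a level set of $V+E^2/2$, which is a graph over $s$. So the curvature really oscillates.

The cycle can be seen in the conductivity $\tilde\sigma$, which we normalize as in \cite{GR}. Let $\xi=\int_\rho^\infty d\rho/N$, and from now on let primes denote $d/d\xi$. As shown in \cite{HR}, the perturbation $A_x=e^{-i\omega t}f(\xi)$ obeys
\begin{equation}
-f''+Uf=\omega^2f,\qquad U=N^2(2q^2s+E^2), \label{Schr}
\end{equation}
with $f\sim e^{i\omega\xi}$ as $\xi\to\infty$, and $\tilde\sigma=f'(0)/[i\omega f(0)]$. Flux conservation gives ${\rm Re}\,\tilde\sigma=|f(0)|^{-2}$. The potential $U$ vanishes at the boundary. Moreover
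\begin{equation}
N\xi=\int_0^\infty dr\,\exp\Big(-\int_\rho^{\rho+r}K\Big)\asymp1, \label{Nxi}
\end{equation}
so $U\le c/\xi^2$. Equations (\ref{weq}) and (\ref{Eeq}) give $\Phi''=U\Phi$, which is the familiar zero mode generated by a boost. A second zero mode is
\begin{equation}
\chi=\Phi\int_0^\xi\frac{d\xi_1}{\Phi(\xi_1)^2}.
\end{equation}
It vanishes at $\xi=0$ and is positive and convex, hence increasing. Since $-\xi\Phi'/\Phi=N\xi E/w$ is positive and bounded, $\chi\asymp\xi/\Phi$ and $\xi\chi'/\chi$ is bounded.

Let $\varphi=\chi u$ be the solution of (\ref{Schr}) defined by
\begin{equation}
u(\xi)=1-\omega^2\int_0^\xi\frac{d\xi_1}{\chi(\xi_1)^2}\int_0^{\xi_1}d\xi_2\,\chi(\xi_2)^2u(\xi_2). \label{Volt}
\end{equation}
Because $\chi$ increases, iteration gives $|u-1|\le\cosh|\omega\xi|-1$ and $|u'|\le|\omega|\sinh|\omega\xi|$. The Wronskian $J=f\varphi'-f'\varphi$ equals $f(0)/\mu$, so
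\begin{equation}
{\rm Re}\,\tilde\sigma=\frac1{\mu^2|J|^2},\quad |J|^2=\lim_{\xi\to\infty}(\varphi'^2+\omega^2\varphi^2).
\end{equation}
The logarithmic derivative of $\varphi'^2+\omega^2\varphi^2$ is at most $U/\omega$ in size, and the integral of $U/\omega$ over $\xi>1/\omega$ is bounded independently of $\omega$. Evaluating at $\xi=1/\omega$ gives $|J|\asymp\omega\chi(1/\omega)$. Hence, in every ground state,
\begin{equation}
{\rm Re}\,\tilde\sigma(\omega)\asymp\Phi^2\big|_{\xi=1/\omega}\big/\mu^2 . \label{law}
\end{equation}
For $\nu>6/5$, the exponential approach to $P$ gives $\Phi\asymp\xi^{1-\Delta_\Phi}$ at large $\xi$. Then (\ref{law}) yields the exponent $2(\Delta_\Phi-1)$ of \cite{GR}, and it excludes the logarithms that were left open there for half-integer $\Delta_\Phi$. If instead $P\notin\Omega$, then $\Phi\asymp1/\xi$ and ${\rm Re}\,\tilde\sigma\asymp\omega^2$. This exponent was found for Lifshitz throats in \cite{HR}.

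Now let $\Omega$ be a periodic orbit, and use a star for quantities built from that exact solution. Both $\xi\Phi_*$ and $\xi^2U_*$ are positive and have period $T$ in $\log\xi$. Thus $\chi_*\asymp\xi^2$, and $\omega J_*(\omega)$ is invariant under $\omega\to e^T\omega$. Define
\begin{equation}
F(\log\omega)=|\omega J_*(\omega)|^{-2}.
\end{equation}
Take a sequence $\omega\to0$ along which the point of the flow at $\xi=1/\omega$ converges to a point of the cycle, and scale $t$ on the cycle so that $\xi=1$ at that point. By continuous dependence on initial data and (\ref{Nxi}), $\omega^{-1}\Phi(\xi/\omega)\to\Phi_*(\xi)$ and $\omega^{-2}U(\xi/\omega)\to U_*(\xi)$. The bounds above allow dominated convergence in the definition of $\chi$, in (\ref{Volt}), and in the Volterra equation for $f$ on $\xi\ge1/\omega$. So $\omega J(\omega)\to J_*(1)$. This is (\ref{logper}), with $\log\omega+\theta$ equal to the value of $-\log\xi$ at the nearest point of the cycle, in a fixed normalization. Continuous dependence also shows that the drift of $\theta$ over one period tends to zero.

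It remains to show that $F$ is not constant. We adapt the standard argument for Borg-Marchenko uniqueness \cite{Bennewitz}, and we drop the stars. For ${\rm Im}\,\omega\ge0$ and $\omega\ne0$, the functions $f$, $\varphi$ and $J$ are continuous in $\omega$, and they are analytic where ${\rm Im}\,\omega>0$. The Wronskian $J$ has no zeros. For real $\omega$, this is because $\varphi$ is real while $f$ carries flux. For ${\rm Im}\,\omega>0$, a zero would give a normalizable solution of (\ref{Schr}), and $U>0$ would force $\omega^2>0$. Discrete scale invariance then gives $|J|\asymp1/|\omega|$ on the whole half-plane.

Suppose that $F$ is constant. Use a subscript $0$ for the same construction with $U_0=2/\xi^2$ and $\Phi_0\propto1/\xi$. By scale invariance we can normalize $\Phi_0$ so that $|J_0|=|J|$ for real $\omega$. At fixed $\xi$, consider
\begin{equation}
\Xi(\omega)=\varphi_0\,\frac fJ-\varphi\,\frac{f_0}{J_0}.
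\end{equation}
For real $\omega$ we have ${\rm Im}(f/J)=\omega\varphi/|J|^2$, so $\Xi$ is real. By reflection, it extends analytically to all $\omega\ne0$. For $|\omega|\xi\ge1$, the bound $U\le c/\xi^2$ and Gronwall's inequality give
\begin{equation}
|f|\le c\,e^{-\xi\,{\rm Im}\,\omega},\qquad |\varphi|\le c\,|\omega|^{-2}e^{\xi\,{\rm Im}\,\omega}.
\end{equation}
So $\Xi=O(1/|\omega|)$ at infinity. For $|\omega|\xi\le1$ we have $|\varphi|\asymp\xi^2$. Integrating
\begin{equation}
\Big(\frac{f}{J\varphi}\Big)'=-\frac1{\varphi^2} \label{wr}
\end{equation}
inward from $1/|\omega|$ gives $|f/J|\le c/\xi$, so $\Xi$ is bounded near $\omega=0$. By Liouville's theorem, $\Xi=0$ for all $\xi$ and $\omega$. Then (\ref{wr}) gives $\varphi^2=\varphi_0^2$, and hence $U=2/\xi^2$.

Since $\Phi''=U\Phi$ and $\xi\Phi$ is bounded, it follows that $\Phi=\kappa/\xi$ for a constant $\kappa$. The relation $-\Phi'=N^2E$ becomes $E=w^2/\kappa$, and the formula for $U$ becomes
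\begin{equation}
2q^2s=2E/\kappa-E^2 .
\end{equation}
But a parabola contains no simple closed curve. This contradiction proves (iv). In particular, ${\rm Re}\,\tilde\sigma/\omega^2$ has no limit as $\omega\to0$ in the theory (\ref{example}).

Several questions remain. We have not determined the infrared phase for $1\le\nu\le6/5$, or excluded the last alternative in (ii) for general potentials, or decided whether the purely quartic potential can have a cyclic ground state. The inequality (\ref{energy}) compares plane-symmetric states only, so it does not rule out an instability at nonzero momentum. It would be interesting to see whether the entropy of cold black branes in the theory (\ref{example}) oscillates with the logarithm of the temperature, and whether any consistent truncation of string theory has only unstable infrared fixed points, as this example does.

\end{document}
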